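\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\bw}{\overline{w}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Limit Laws for First Passage Times of\\ Branching Random Walk on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching random walk on $\{0,1,\dots,b-1\}^d$ with mutation rate $1$ and branching rate $\log\rho$, and the time at which it first reaches a fixed genotype at Hamming distance $m$. We determine the asymptotic law of this time as $d\to\infty$, for every $\rho>1$ and throughout the range $1\le m\le d$. If $\rho<e$, or if $m$ is of order $d$, the limit is a randomly shifted Gumbel law. This proves a conjecture of Blanchet and Zhang. If $\rho>e$ and $m=o(d)$, the fluctuations have order $\log(d/m)$ and the limit law is discrete. At the critical value $\rho=e$, a target at distance $m=o(d)$ behaves like one at distance $m+\log_2\log(d/m)$, so the first moment can be wrong at leading order. We also prove a logistic limit law when $\rho\to1$, under the optimal condition $b^d\log\rho\to\infty$.
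\end{abstract}

\section{Introduction}

A viral population that replicates and mutates without selection can be modelled by a branching random walk on sequence space. Genotypes are words of length $d$ in $b$ letters, with $b=4$ for RNA. Each particle mutates at rate $1$ and splits in two at rate $\log\rho$. Blanchet and Zhang \cite{BZ} studied the time $\tau_{d,m}$ needed to produce a prescribed genotype $m$ mutations away from the ancestor, a quantity that bears on the safety of mutagenic drugs.

Let $t_{d,m}$ be the time at which the expected number of particles on the target equals one. The main theorem of \cite{BZ} says that $\tau_{d,m}-t_{d,m}$ is tight when $\rho\in(1,e)$ and $m\le d/L$, with $L$ a large constant. That paper conjectures convergence in law for fixed $m$, and it leaves open both larger distances and the critical case $\rho=e$. For $\rho\in(1,e)$, tightness has since been extended to all $m$ \cite{BZ2}.

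\paragraph{Main contribution.}
We identify the asymptotic law of $\tau_{d,m}$ with no restriction on the constant $\rho>1$ or on $m$. In particular, if $\rho\in(1,e)$ and $m/d\to\alpha\in[0,1]$, then
\[
\p(\tau_{d,m}-t_{d,m}>y)\to\E\exp\Big(-\frac{\gamma_*}{\theta}\,We^{\theta y}\Big),\qquad y\in\R.
\]
Here $\gamma_*,\theta>0$ are explicit, and $W>0$ is a martingale limit that records the early history of the population. The case $\alpha=0$ contains the conjecture.

\paragraph{Results by regime.}
\begin{enumerate}
\item \textbf{Slow branching or distant targets: $\rho<e$ or $m\asymp d$.} The limit above holds (Theorem~\ref{thm:gumbel}).
\item \textbf{Fast branching: $\rho>e$ and $m=o(d)$.} The ratio $(\log\rho-1)(\tau_{d,m}-t_{d,m})/\log(d/m)$ converges in law to an explicit integer-valued random variable (Theorem~\ref{thm:fast}).
\item \textbf{Critical branching: $\rho=e$ and $m=o(d)$.} We find the distribution function of $\tau_{d,m}$ up to $o(1)$ (Theorem~\ref{thm:crit}). For fixed $m$ it gives
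\[
\tau_{d,m}=(1+o_\p(1))\sqrt{(b-1)\,d\,\log d\,\log_2\log d},
\]
whereas $t_{d,m}$ has order $\sqrt{d\log d}$.
\item \textbf{Ultra-slow branching: $\rho(d)\to1$.} The limit law is logistic (Theorem~\ref{thm:ultra}).
\end{enumerate}
Every sequence $m=m(d)$ has a subsequence along which $m/d$ converges, so the first three cases are exhaustive for constant $\rho$.

\paragraph{Relation to prior work.}
The closest results are the tightness theorems of \cite{BZ,BZ2,Zh}. Besides its main theorem, \cite{BZ} locates $\tau_{d,m}$ within $O_\p(\log d)$ when $\rho>e$ and $m=O(\sqrt d/\log d)$, and it treats part of the ultra-slow regime. The paper \cite{BZ2} proves tightness for all $1\le m\le d$ in an i.i.d.\ environment whose branching rates stay below the mutation rate; this includes our model for $\rho<e$. Zhang \cite{Zh} determines the cover time up to $O_\p(1)$ for $\rho\le e$, and obtains tightness at an antipodal target on the way. The device of counting jumps into the target appears there. To our knowledge, no limit law for $\tau_{d,m}$ was known in any of the four regimes.

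Randomly shifted Gumbel laws are familiar from branching Brownian motion \cite{LS} and from oriented first-passage percolation on the hypercube \cite{KSS}. Limit laws for the arrival of a mutant, with a fixed number of types and vanishing mutation rates, are proved in \cite{NCA}.

Several of our tools are adapted from other settings. The Feynman--Kac treatment of the KPP equation is Bramson's \cite{Br}. Martinsson \cite{Ma} tests the sharpness of a first-moment bound along a conditioned walk on a product graph. The martingale behind Lemma~\ref{lem:convex} is the analogue for our walk of the F\"ollmer drift \cite{Le} and of its Poisson version \cite{KL}. Iterated square roots, which drive our critical case, are known for critical multitype processes \cite{DSS,BKA}.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} fixes notation. Sections~\ref{sec:const} and~\ref{sec:ultra} state the results for constant $\rho$ and for $\rho\to1$, and Section~\ref{sec:disc} lists open questions. The appendices contain all proofs.

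\section{Model setup and notation}\label{sec:model}

Fix $b\ge2$ and identify the hypercube with $\Z_b^d$. Write $|z|$ for the number of nonzero coordinates of $z$, and put
\[
\lambda=\log\rho,\qquad \beta=\lambda-1 .
\]
The walk $X$ jumps at rate $1$ to a uniformly chosen one of its $(b-1)d$ neighbors. Particles move as independent copies of $X$ and split in two at rate $\lambda$. Let $V_t$ be the set of particles at time $t$, and $\eta_v(t)$ the position of $v\in V_t$. We start from one particle at a vertex $\bx$ with $|\bx|=m$ and set
\[
\tau_{d,m}=\inf\{t\ge0:\eta_v(t)=\z\text{ for some }v\in V_t\}.
\]

The coordinates of $X$ are independent walks on $\Z_b$ of rate $1/d$. Define
\[
A(T)=\frac{1+(b-1)e^{-bT/(b-1)}}{b},\qquad B(T)=\frac{1-e^{-bT/(b-1)}}{b},\qquad R(T)=\frac{B(T)}{A(T)} .
\]
The function $R$ increases from $0$ to $1$, and
\begin{equation}\label{eq:logder}
(\log A)'=R-1,\qquad(\log B)'=\frac{R^{-1}-1}{b-1}.
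\end{equation}
We abbreviate $R_t=R(t/d)$ and $L_t=\log(1/R_t)$. The walk moves between two given vertices at distance $k$ in time $t$ with probability $q_k(t)=A(t/d)^dR_t^k$. Started at distance $k$, the expected number of particles at $\z$ at time $t$ is therefore
\[
M_k(t)=e^{\lambda t}A(t/d)^dR_t^k .
\]
We use this formula for real $k$ as well.

\paragraph{Notation.} Throughout, $m=m(d)\in\{1,\dots,d\}$ is an arbitrary sequence and limits are taken as $d\to\infty$. Positive constants $c,C$ do not depend on $d$ and may change from line to line. The arrow $\Rightarrow$ denotes convergence in law.

\section{The constant-\texorpdfstring{$\rho$}{rho} regime}\label{sec:const}

Our centering comes from the first-moment equation $M_k(t)=1$. We have $\log M_k(t)=d\,f(k/d,t/d)$, where
\[
f(\alpha,T)=\lambda T+(1-\alpha)\log A(T)+\alpha\log B(T).
\]
By \eqref{eq:logder},
\begin{equation}\label{eq:gamma}
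\partial_Tf=\beta+\gamma,\qquad \gamma(\alpha,T):=(1-\alpha)R(T)+\frac{\alpha}{b-1}\Big(\frac1{R(T)}+b-2\Big).
\end{equation}

\begin{proposition}\label{prop:root}
\begin{enumerate}[(i)]
\item Let $\alpha\in(0,1]$, or let $\alpha=0$ and $\lambda<1$. Then $f(\alpha,\cdot)$ has a unique positive zero $T_\alpha$. It is continuous and increasing in $\alpha$, and $\partial_Tf(\alpha,T_\alpha)>0$. In particular, for real $k\in(0,d]$, the equation $M_k(t)=1$ has the unique positive solution $t_{d,k}:=d\,T_{k/d}$.
\item Let $\lambda\ge1$, $1\le k=o(d)$ and $t=t_{d,k}$. Then $t=o(d)$, and
\begin{align*}
&L_t\sim\log(d/k),&&t\sim k\log(d/k)/\beta,&&\partial_kt_{d,k}\sim\log(d/k)/\beta&&\text{if }\lambda>1,\\
&L_t\sim\tfrac12\log(d/k),&&t\sim\sqrt{(b-1)dk\log(d/k)},&&\partial_kt_{d,k}\sim t/(2k)&&\text{if }\lambda=1.
\end{align*}
\end{enumerate}
\end{proposition}

\subsection{The case \texorpdfstring{$\rho\in(1,e)$}{rho in (1,e)}, and distant targets}

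For $\alpha$ as in Proposition~\ref{prop:root}(i), put
\[
R_*=R(T_\alpha),\qquad\gamma_*=\gamma(\alpha,T_\alpha),\qquad\theta=\beta+\gamma_*>0 .
\]
Consider a branching random walk on $\Z$ started at $0$. Its particles split at rate $\lambda$, step by $+1$ at rate $1-\alpha$, and step by $-1$ at rate $\alpha/(b-1)$. Denote their positions by $S_v(s)$. Since $\theta=\lambda+(1-\alpha)(R_*-1)+\frac{\alpha}{b-1}(R_*^{-1}-1)$, the process
\[
W_s=e^{-\theta s}\sum_vR_*^{S_v(s)}
\]
is a nonnegative martingale, the additive martingale of \cite{Bi}. Let $W$ be its almost sure limit.

\begin{theorem}\label{thm:gumbel}
Fix $b\ge2$ and $\rho>1$, and suppose that $m/d\to\alpha\in[0,1]$. If $\rho\ge e$, suppose also that $\alpha>0$. Then $0<W<\infty$ almost surely, and for every $y\in\R$,
\[
\lim_{d\to\infty}\p(\tau_{d,m}-t_{d,m}>y)=\E\exp\Big(-\frac{\gamma_*}{\theta}\,We^{\theta y}\Big).
\]
\end{theorem}

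For $\rho<e$ and fixed $m$, this is the convergence conjectured after \cite[Theorem~2]{BZ}. The limit is the same for all $m=o(d)$. Passing to subsequences, we also get tightness of $\tau_{d,m}-t_{d,m}$ uniformly in $1\le m\le d$ for $\rho<e$, and uniformly in $\ee d\le m\le d$ for every $\rho>1$.

The proof follows the walk conditioned to be at $\z$ at time $t\approx t_{d,m}$. A relative that splits off at time $s$ has on average $M_{|X_s|}(t-s)$ descendants on the target at time $t$. We show that the mean of the logarithm of this quantity is strictly convex in $s$. It is close to zero at both ends, so it is very negative in between. Arrivals at the target are therefore nearly Poisson given the early population.

\subsection{The case \texorpdfstring{$\rho>e$}{rho>e}}

For $\lambda\ge1$ and $w\ge0$, let
\[
\Psi(w)=\frac{\beta+\sqrt{\beta^2+4\lambda w}}{2\lambda}
\]
be the larger root $u$ of $\lambda u^2-\beta u=w$. When $\lambda>1$, the iterates $\Psi^j(0)$ increase strictly from $\Psi^0(0)=0$ to the unique fixed point $1$.

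\begin{theorem}\label{thm:fast}
Fix $b\ge2$ and $\rho>e$, and suppose that $m=o(d)$. Then
\[
\frac{(\log\rho-1)(\tau_{d,m}-t_{d,m})}{\log(d/m)}\Rightarrow K,
\]
where $K$ is integer-valued and $\p(K\le j)=\Psi^{j+1}(0)$ for $j\ge-1$.
\end{theorem}

This extends \cite[Theorem~5]{BZ} from $m=O(\sqrt d/\log d)$ to all $m=o(d)$ and identifies the error term. Informally, $K$ is the number of harmful mutations that the population suffers before some genotype establishes a growing clone.

\subsection{The case \texorpdfstring{$\rho=e$}{rho=e}}

Let $g:[0,\infty)\to(0,1]$ be the piecewise linear function with $g(j)=2^{-j}$ at the integers.

\begin{theorem}\label{thm:crit}
Fix $b\ge2$ and $\rho=e$, and suppose that $m=o(d)$. Then
\begin{equation}\label{eq:crit}
\sup_{0\le x\le d-m}\Big|\p(\tau_{d,m}\le t_{d,m+x})-\Big(\frac md\Big)^{g(x)/4}\Big|\to0 .
\end{equation}
Consequently, with $m^*=m+\log_2\log(d/m)$,
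\begin{equation}\label{eq:critcor}
\tau_{d,m}=t_{d,m^*}+O_\p\Big(\sqrt{d\log(d/m)/m^*}\Big)=(1+o_\p(1))\sqrt{(b-1)\,d\,m^*\log(d/m)} .
\end{equation}
\end{theorem}

Thus, at $\rho=e$, the first moment gives the correct leading order if and only if $m/\log\log d\to\infty$.

Theorems~\ref{thm:fast} and~\ref{thm:crit} have a common proof. Write $u_k(t)=\p(\tau_{d,k}\le t)$. A ballot estimate shows that $u_k(t)$ agrees with $M_k(t)$ up to logarithmic factors as long as $M_k(t)$ is small enough. At shorter distances the KPP equation is nearly stationary, and it gives $u_k\approx\Psi(u_{k+1})$. For $\rho=e$ we have $\Psi(w)=\sqrt w$, and about $\log_2\log(d/m)$ square roots turn a power of $m/d$ into a constant.

\section{The ultra-slow branching regime}\label{sec:ultra}

We now let $\rho$ depend on $d$.

\begin{theorem}\label{thm:ultra}
Fix $b\ge2$, and suppose that $\lambda=\log\rho(d)\to0$ and $\lambda b^d\to\infty$. Then for any $1\le m\le d$ and every $y\in\R$,
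\[
\p\big(\lambda(\tau_{d,m}-t_{d,m})-\log\lambda\le y\big)\to\frac{e^y}{1+e^y}.
\]
\end{theorem}

Tightness of this quantity was proved in \cite[Theorem~8]{BZ} for $b=2$, $m\le d/L$, and regularly varying $\lambda\ge L/d$ of negative index. The condition $\lambda b^d\to\infty$ is necessary. If $\lambda b^d$ stays bounded, then $\lambda t_{d,m}+\log\lambda$ is bounded above by \eqref{eq:ultraroot} below, so the random variable in the theorem is bounded below.

\section{Discussions and open questions}\label{sec:disc}

We do not treat the near-critical window $\rho(d)\to e$ with $m=o(d)$, where the first three laws should merge. Theorem~\ref{thm:fast} describes the fluctuations on their largest scale; we have not determined the lower-order terms given $K$. It is also natural to ask for limit laws for the cover times of \cite{Zh} and in the random environment of \cite{BZ2}.

\appendix

\section{Preliminary computations}

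\subsection{Arrivals in a time window}\label{sec:window}

Start from one particle at distance $k$. Let $F_k(r)$ be the expected rate of jumps into $\z$ at time $r$. It equals $e^{\lambda r}/((b-1)d)$ times the probability that $X_r$ is a neighbor of $\z$. The forward equation reads $M_k'=\beta M_k+F_k$. With \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:flux}
F_k(r)=\gamma(k/d,r/d)M_k(r),\qquad F_k(r)\le e^{\lambda r}\min\{1/d,q_0(r)\}.
\end{equation}

Fix a window $I=[a,t]$ and start one particle at $z$ at time $s\le t$. An \emph{arrival} is a jump into $\z$ at a time in $I$. It is a \emph{first} arrival if no earlier arrival lies on the same line of descent. Let $N$ be the number of first arrivals. Let $\sigma$ be the time of the first arrival of the single walk $X$, with $\sigma=\infty$ if there is none. For $p\in(0,1]$, set
\[
w_p(s,z)=1-\E_{s,z}(1-p)^N,\qquad w=w_1=\p_{s,z}(N\ge1),\qquad\bw(s,z)=\E_{s,z}N .
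\]
Then $w_p\le\min\{w,p\bw\}$, and the many-to-one formula gives $\bw(s,z)=\E_{s,z}[e^{\lambda(\sigma-s)};\sigma\le t]$. The expected number of all arrivals is
\[
J(s,z)=\int_{I\cap[s,t]}F_{|z|}(r-s)\dd r .
\]
Every arrival is a first arrival or descends from one, so
\begin{equation}\label{eq:wJ}
\bw\le J\le\Big(1+\sup_{r\in I}J(r,\z)\Big)\bw .
\end{equation}

Conditioning on the first event shows that $w_p(t,\cdot)=0$ and
\[
-\partial_sw_p(s,z)=\lambda w_p(1-w_p)(s,z)+\frac1{(b-1)d}\sum_{z'\sim z}\big(w_p^*(s,z')-w_p(s,z)\big).
\]
Here $w_p^*(s,z')=p$ if $z'=\z$ and $s\in I$, and $w_p^*=w_p$ otherwise. Regard $\lambda(1-w_p)$ as a given potential. The Feynman--Kac formula for a finite Markov chain yields
\begin{equation}\label{eq:FK}
w_p(s,z)=p\,\E_{s,z}\Big[e^{\lambda(\sigma-s)}\exp\Big(-\lambda\int_s^\sigma w_p(r,X_r)\dd r\Big);\sigma\le t\Big].
\end{equation}

\begin{lemma}\label{lem:poisson}
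Let $\Gamma(s)=e^{\lambda s}\E_\bx[w(s,X_s)\bw(s,X_s)]$. For $0\le S\le a$,
\begin{equation}\label{eq:poisson}
\Big|1-w(0,\bx)-\E\exp\Big(-\sum_{v\in V_S}\bw(S,\eta_v(S))\Big)\Big|\le\Gamma(S)+\lambda\int_S^t\Gamma(s)\dd s .
\end{equation}
Moreover,
\begin{equation}\label{eq:jensen}
w(0,\bx)\ge\bw(0,\bx)\exp\Big(-\frac{\lambda}{\bw(0,\bx)}\int_0^t\Gamma(s)\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $w_v,\bw_v$ for the values at $(S,\eta_v(S))$. The branching property gives $1-w(0,\bx)=\E\prod_v(1-w_v)$. Since $0\le w_v\le\min\{1,\bw_v\}$,
\[
\Big|\prod_v(1-w_v)-e^{-\sum_v\bw_v}\Big|\le\sum_vw_v\bw_v+\sum_v(\bw_v-w_v).
\]
The first sum has mean $\Gamma(S)$. By \eqref{eq:FK}, the inequality $1-e^{-x}\le x$, and the Markov property at time $s$, the second has mean at most
\[
\lambda\int_S^t\E_\bx[e^{\lambda\sigma}w(s,X_s);s<\sigma\le t]\dd s\le\lambda\int_S^t\Gamma(s)\dd s .
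\]
For \eqref{eq:jensen}, apply Jensen's inequality in \eqref{eq:FK} under the probability measure with density $e^{\lambda\sigma}\mathbf 1_{\{\sigma\le t\}}/\bw(0,\bx)$, and use the last display with $S=0$.
\end{proof}

\subsection{A convexity property of bridges}

Let $\pi_u(0)=A(u)$ and $\pi_u(z)=B(u)$ for $z\in\Z_b\setminus\{0\}$. This is the kernel of the rate-one walk on $\Z_b$.

\begin{lemma}\label{lem:convex}
Let $\xi$ be this walk, started at $a\in\Z_b$ and conditioned on $\xi_T=0$. Then $H_a(u)=\E\log\pi_{T-u}(\xi_u)$ is continuous and strictly convex on $[0,T]$, and $H_a(T)=0$.
\end{lemma}

\begin{proof}
Continuity at $T$ holds because $\p(\xi_u\ne0)=O(T-u)$. For $h\in\Z_b\setminus\{0\}$ and $u<T$, put
\[
\varrho_h(u)=\frac{\pi_{T-u}(\xi_u+h)}{\pi_{T-u}(\xi_u)}.
\]
The bridge jumps by $h$ at rate $\varrho_h/(b-1)$. At fixed $z=\xi_u$, we have $\partial_u\log\pi_{T-u}(z)=-\sum_h(\varrho_h-1)/(b-1)$. Hence
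\[
H_a'(u)=\frac1{b-1}\sum_{h\ne0}\E\,\varphi(\varrho_h(u)),\qquad\varphi(x)=x\log x-x+1 .
\]
For $u<u'<T$, translation invariance gives
\[
\E[\varrho_h(u')\mid\xi_u=z]=\sum_{z'}\frac{\pi_{u'-u}(z'-z)\,\pi_{T-u'}(z'+h)}{\pi_{T-u}(z)}=\frac{\pi_{T-u}(z+h)}{\pi_{T-u}(z)} .
\]
So $\varrho_h$ is a martingale. Given $\xi_u$, the variable $\varrho_h(u')$ takes both values $R(T-u')^{\pm1}$ with positive probability. As $\varphi$ is strictly convex, $H_a'$ is strictly increasing.
\end{proof}

\subsection{A ballot estimate}

For $h\in[0,1]$, write $\bar h=\min\{h,1-h\}$.

\begin{lemma}\label{lem:ballot}
Let $U_1,\dots,U_k$ be i.i.d.\ uniform on $[0,1]$, let $\nu(h)=\#\{i:U_i\le h\}$, and let $0<\delta\le1/2$. With probability at least $\delta^4/16$, we have $\min_iU_i\le\delta/k$ and
\begin{equation}\label{eq:ballot}
\max\{1,\nu(h)\}\ge1+(k-1)(h-\delta\bar h)-3\delta\qquad\text{for all }h\in[0,1].
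\end{equation}
\end{lemma}

\begin{proof}
We first show that the counting function $\nu_n$ of $n\ge0$ uniform points satisfies
\begin{equation}\label{eq:ballot0}
\p\big(\nu_n(h)\ge n(h-\delta\bar h)-\delta\text{ for all }h\big)\ge\delta^3/8 .
\end{equation}
We may assume $n\ge1$. The processes $Q_i(h)=\mathbf 1_{\{U_i>h\}}/(1-h)$ are independent mean-one martingales on $[0,1)$. By the maximal inequality, the event
\[
E_1=\Big\{\sup_h\frac1n\sum_iQ_i(h)\le1+\delta\Big\}
\]
has probability at least $\delta/2$. On $E_1$ we have $\nu_n(h)\ge nh-\delta n(1-h)$ for all $h$.

Let $E_2$ be the event that $\nu_n(h)\ge(1-\delta)nh-\delta$ for all $h\le1/2$. With $z=\delta/2$, consider the mean-one martingale
\[
\Pi(h)=\prod_i\big(1-z+zQ_i(h)\big)=(1-z)^{\nu_n(h)}\Big(1+\frac{zh}{1-h}\Big)^{n-\nu_n(h)} .
\]
Suppose that $E_2$ fails at $h$. Then $n-\nu_n(h)\ge n(1-h)$. Using $-\log(1-z)\le z(1+z)$ and $\log(1+x)\ge x(1-x/2)$, we get
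\[
\log\Pi(h)\ge nhz(1-z/2)-z(1+z)\big((1-2z)nh-\delta\big)\ge z\delta .
\]
So $\p(E_2)\ge1-e^{-\delta^2/2}\ge\delta^2/4$. Both events are decreasing in every $U_i$, so they are positively correlated by Harris's inequality \cite{Ha}. This proves \eqref{eq:ballot0}.

Now $\p(\min_iU_i\le\delta/k)\ge1-e^{-\delta}\ge\delta/2$. Given that the minimum is $u\le\delta/k$, the other $n=k-1$ points are i.i.d.\ uniform on $[u,1]$. Apply \eqref{eq:ballot0} to them. The map $h\mapsto h-\delta\bar h$ is $2$-Lipschitz, and $|h-\frac{h-u}{1-u}|\le u$ for $h\ge u$. Since $nu\le\delta$, this gives \eqref{eq:ballot} for $h\ge u$. For $h<u$, the right side of \eqref{eq:ballot} is at most $1$.
\end{proof}

\section{Solving the first-moment equation}

Put $\Phi(t)=\log M_0(t)$. Then $\Phi(0)=0$ and $\Phi'(t)=\beta+R_t$, so $\Phi$ is convex. As $t/d\to0$,
\begin{equation}\label{eq:small}
R_t\sim\frac{t}{(b-1)d},\qquad\partial_t\log R_t\sim\frac1t,\qquad\Phi(t)-\beta t\sim\frac{tR_t}2 .
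\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
(i) We have $\log A(0)=0$ and $(\log A)''=R'>0$. So $T^{-1}\log A(T)$ has positive derivative, and it increases from $-1$ to $0$. The function $\log B$ is negative and increasing. So $T^{-1}\log B(T)$ has positive derivative, and it increases from $-\infty$ to $0$. Therefore
\begin{equation}\label{eq:mono}
\partial_T\big(f(\alpha,T)/T\big)>0\qquad\text{on }[0,1]\times(0,\infty).
\end{equation}
Under our hypothesis, $f/T$ is negative near $0$ and tends to $\lambda$ at infinity. Together with $\partial_\alpha f=\log R<0$ and the implicit function theorem, this proves (i).

(ii) For $\lambda\ge1$ we have $f(0,T)>0$ for all $T>0$. Hence $T_\alpha\to0$ as $\alpha\to0$. The equation for $t$ is $\Phi(t)=kL_t$, and \eqref{eq:small} gives the asymptotics of $L_t$ and $t$. Also $k/t=\Phi(t)/(tL_t)\le(\beta+R_t)/L_t$. Implicit differentiation yields
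\[
\partial_kt_{d,k}=\frac{L_t}{\beta+R_t+O(k/t)}\sim\frac{L_t}{\beta+R_t}.
\]
For $\lambda=1$ this is asymptotic to $t/(2k)$, since $tR_t\sim2kL_t$.
\end{proof}

\section{Proofs for constant \texorpdfstring{$\rho$}{rho}}

Given $t$ and a starting point, let $\widetilde\p$ be the law of $X$ conditioned on $X_t=\z$. Under $\widetilde\p$, the coordinates are independent bridges as in Lemma~\ref{lem:convex}, with $T=t/d$ and with time slowed by the factor $d$.

\subsection{Slow branching and distant targets}

In this subsection we assume the hypotheses of Theorem~\ref{thm:gumbel}, fix $y\in\R$, and set $t=t_{d,m}+y$. Then $T=t/d\to T_\alpha\in(0,\infty)$. By \eqref{eq:gamma} and \eqref{eq:flux}, for each fixed integer $i$ with $0\le m+i\le d$, and locally uniformly in $r$,
\begin{equation}\label{eq:local}
M_{m+i}(t_{d,m}+r)\to R_*^ie^{\theta r},\qquad F_{m+i}(t_{d,m}+r)\to\gamma_*R_*^ie^{\theta r}.
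\end{equation}

\begin{lemma}\label{lem:bridge}
For large $d$ and all $0\le s<t$,
\[
\widetilde\E\min\{1,M_{|X_s|}(t-s)\}\le Ce^{-c\min\{s,t-s\}} .
\]
\end{lemma}

\begin{proof}
Write $r=t-s$, $n=\min\{s,r\}$ and $Y_s=\log M_{|X_s|}(r)=\Phi(r)-|X_s|L_r$. Then
\[
\widetilde\E Y_s=\lambda(t-s)+(d-m)H_0(s/d)+mH_1(s/d).
\]
By Lemma~\ref{lem:convex}, this is convex in $s$ and vanishes at $s=t$. At $s=0$ it equals $\log M_m(t)=O(1)$. The numbers $H_a(T/2)-H_a(0)/2$ are negative and continuous in $T$, so $\widetilde\E Y_{t/2}\le-cd$. Convexity now gives $\widetilde\E Y_s\le C-cn$. We claim that in fact
\begin{equation}\label{eq:mean}
\widetilde\E Y_s\le C-c_1nL_r
\end{equation}
for some $c_1>0$. For $r\le t/2$, a coordinate started at $a$ is nonzero at time $s$ with probability
\[
\frac{(1-\pi_{s/d}(a))B(r/d)}{\pi_T(a)}\ge\frac{c_2r}{d}.
\]
Hence $\widetilde\E Y_s\le\lambda r-c_2rL_r$. This proves \eqref{eq:mean} for $r\le\ee d$, where $\ee$ is so small that $c_2\log(1/R(\ee))\ge2\lambda$. For $r\ge\ee d$ the factor $L_r$ is bounded, and \eqref{eq:mean} follows from $\widetilde\E Y_s\le C-cn$.

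The conditioning on each coordinate has probability $\pi_T(a)\ge c$. So a coordinate jumps in a given time interval of length $n$ with $\widetilde\p$-probability at most $Cn/d$. Its values at times $0$ and $t$ are deterministic. Thus $|X_s|$ is a sum of independent Bernoulli variables with total variance at most $Cn$. By Bernstein's inequality,
\[
\widetilde\p\big(|X_s|<\widetilde\E|X_s|-c_1n/2\big)\le e^{-cn}.
\]
Off this event, \eqref{eq:mean} gives $Y_s\le C-c_1nL_r/2$. Since $L_r\ge L_t\ge c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Fix $D>\max\{y,0\}$ and use the window $I=[t-D,t]$. Then
\begin{equation}\label{eq:sandwich}
w(0,\bx)\le\p(\tau_{d,m}\le t)\le w(0,\bx)+\p(\tau_{d,m}<t-D).
\end{equation}

\textbf{Step I: early hits.} By \eqref{eq:mono}, we have $M_m(r)\le e^{-c(t_{d,m}-r)}$ on $[t_{d,m}/2,t_{d,m}]$ and $M_m(r)\le e^{-cr}$ on $[0,t_{d,m}/2]$. For fixed $r$, also $M_m(r)\le e^{\lambda r}R_r\to0$, because $m\ge1$. Since $F_m\le M_m'+M_m$, dominated convergence gives
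\begin{equation}\label{eq:early}
\p(\tau_{d,m}<t-D)\le M_m(t-D)+\int_0^{t-D}M_m(r)\dd r\le Ce^{-c(D-y)}+o(1),
\end{equation}
with $c,C$ independent of $D$.

\textbf{Step II: the Poisson error.} From now on constants may depend on $y$ and $D$. Solving $M_k'=\beta M_k+F_k$ and using $\beta>-1$, we get $J(s,z)\le e^DM_{|z|}(t-s)$. Therefore
\[
\Gamma(s)\le e^De^{\lambda s}\E_\bx\big[w(s,X_s)M_{|X_s|}(t-s)\big]=e^DM_m(t)\,\widetilde\E\,w(s,X_s).
\]
Since $w\le\min\{1,J\}$, Lemma~\ref{lem:bridge} gives $\Gamma(s)\le Ce^{-c\min\{s,t-s\}}$. By \eqref{eq:flux}, we also have
\begin{equation}\label{eq:late}
J(s,z)\le(t-s)e^{\lambda(t-s)}/d .
\end{equation}
So $\Gamma(t-r)\to0$ for each fixed $r$. By dominated convergence, for each fixed $S\ge0$,
\begin{equation}\label{eq:Gamma}
\limsup_{d\to\infty}\Big(\Gamma(S)+\lambda\int_S^t\Gamma(s)\dd s\Big)\le Ce^{-cS}.
\end{equation}

\textbf{Step III: the early population.} By \eqref{eq:wJ} and \eqref{eq:late}, $\bw=(1+O(1/d))J$. So \eqref{eq:local} shows that, for fixed $S$ and $|z|=m+i$,
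\[
\bw(S,z)\to\kappa R_*^ie^{-\theta S},\qquad\kappa:=\frac{\gamma_*}\theta e^{\theta y}(1-e^{-\theta D}).
\]
A particle at distance $k$ moves to distance $k+1$ at rate $1-k/d$, and to distance $k-1$ at rate $k/((b-1)d)$. Only $O_\p(1)$ events occur by time $S$. Hence the family $(|\eta_v(S)|-m)_{v\in V_S}$ converges in law to $(S_v(S))_v$, and
\[
\sum_{v\in V_S}\bw(S,\eta_v(S))\Rightarrow\kappa W_S .
\]
In \eqref{eq:poisson}, let $d\to\infty$ and then $S\to\infty$. By \eqref{eq:Gamma}, we obtain $1-w(0,\bx)\to\E e^{-\kappa W}$. Letting $D\to\infty$ in \eqref{eq:sandwich} and \eqref{eq:early} gives the stated limit.

\textbf{Step IV: positivity of $W$.} We have $\bw(0,\bx)\to\kappa>0$. So \eqref{eq:jensen} and \eqref{eq:Gamma} with $S=0$ give $\liminf w(0,\bx)>0$. Hence $\E e^{-\kappa W}<1$, that is, $\p(W=0)<1$. Decomposing at the first branching time, $W$ is a positive multiple of the sum of two independent copies of itself. So $\p(W=0)=\p(W=0)^2$, which forces $\p(W=0)=0$. Finiteness follows from the martingale convergence theorem.
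\end{proof}

\subsection{Two estimates for \texorpdfstring{$\rho\ge e$}{rho>=e}}

Let $\lambda\ge1$ and recall that $u_k(t)=\p(\tau_{d,k}\le t)$. Take the window $I=[0,t]$ and a start $z\ne\z$, so that $\sigma$ is the hitting time of $\z$. Since $M_0\ge1$, the strong Markov property gives
\begin{equation}\label{eq:upper}
u_{|z|}(t)\le\E_z[e^{\lambda\sigma};\sigma\le t]\le\E_z[e^{\lambda\sigma}M_0(t-\sigma);\sigma\le t]=M_{|z|}(t).
\end{equation}
The next proposition is an approximate converse.

\begin{proposition}\label{prop:lower}
Fix $b\ge2$ and $\lambda\ge1$. There are $T_1,c>0$ with the following property. If $k\in\{1,\dots,d\}$, $0<t\le T_1d$ and $M_k(t)\le\vartheta:=\min\{1,\beta+R_t\}$, then
\[
u_k(t)\ge cL_t^{-5}M_k(t).
\]
\end{proposition}

\begin{proof}
Write $L=L_t$, $T=t/d$ and $\delta=1/(64L)$. By \eqref{eq:small}, we can choose $T_1$ so small that $L\ge1$, $T\le\delta$, and
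\begin{equation}\label{eq:T1}
t\vartheta\le4\Phi(t),\qquad L_{vt}\ge L+\tfrac12\log(1/v)\quad\text{for }0<v\le1 .
\end{equation}
The hypothesis $M_k(t)\le1$ means that $\Phi(t)\le kL$.

By \eqref{eq:upper}, $w_p(s,z)\le pM_{|z|}(t-s)$ for $z\ne\z$. Apply \eqref{eq:FK} with $p=1/L$, and pass to the bridge by the strong Markov property at $\sigma$. This gives
\begin{equation}\label{eq:FKbridge}
u_k(t)\ge\frac{M_k(t)}{L}\,\widetilde\E\Big[\frac{e^{-\lambda Z/L}}{M_0(t-\sigma)}\Big],\qquad Z:=\int_0^\sigma M_{|X_s|}(t-s)\dd s .
\end{equation}
It suffices to find an event of $\widetilde\p$-probability at least $cL^{-4}$ on which $M_0(t-\sigma)\le C$ and $Z\le CL$.

\textbf{Step I: the event.} For each of the $k$ coordinates that are initially nonzero, let $t(1-\zeta_i)$ be the first time it equals $0$. Under $\widetilde\p$ the $\zeta_i$ are i.i.d. An unconditioned coordinate hits $0$ at rate $1/((b-1)d)$, so their density on $[0,1]$ is proportional to $e^{Tv/(b-1)}A(Tv)$. By \eqref{eq:logder}, its logarithmic derivative lies in $[-T,T]$. Hence the density lies in $[e^{-T},e^T]$, and the distribution function $G$ satisfies
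\[
G(v)\ge v-2T\bar v,\qquad\overline{G(v)}\le2\bar v,\qquad G(v)\ge v/2 .
\]
We work on the event of Lemma~\ref{lem:ballot} for $U_i=G(\zeta_i)$. Its probability is at least $cL^{-4}$.

On this event, $t-\sigma\le t\min_i\zeta_i\le2\delta t/k$. By convexity, $\Phi(t-\sigma)\le2\delta\Phi(t)/k\le2\delta L$. So $M_0(t-\sigma)\le C$.

\textbf{Step II: bounding $Z$.} Let $s<\sigma$, $v=1-s/t$ and $j=|X_s|$. Then $j\ge\max\{1,\#\{i:\zeta_i<v\}\}$. So, for all but finitely many $s$, \eqref{eq:ballot} gives
\[
j\ge1+(k-1)(v-4\delta\bar v)-3\delta .
\]
It follows that $j\ge kv/2$ and
\[
(kv-j)L\le-(1-v)L+k\bar v/16+1 .
\]
We also have $\frac j2\log(1/v)\ge kv(1-v)/4\ge k\bar v/8$. Using $\Phi(vt)\le v\Phi(t)$ and \eqref{eq:T1}, we find
\begin{align*}
\log M_j(vt)&\le v\log M_k(t)+(kv-j)L-\tfrac j2\log(1/v)\\
&\le v\log\vartheta+(1-v)\log R_t+1-k\bar v/16\\
&\le\log\vartheta+1-k\bar v/16 ,
\end{align*}
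where the last step uses $R_t\le\vartheta$. Integrating over $v$ gives $Z\le Ct\vartheta/k\le C\Phi(t)/k\le CL$.
\end{proof}

The second estimate comes from the KPP equation. For $1\le k<d$, conditioning on the first event gives
\[
u_k'=\Big(1-\frac kd\Big)u_{k+1}+\frac{k}{(b-1)d}\big(u_{k-1}+(b-2)u_k\big)+\beta u_k-\lambda u_k^2 ,
\]
with $u_0\equiv1$. Each $u_k$ is nondecreasing in $t$ and lies in $[0,1]$. Therefore
\begin{align}
u_k(t)&\le\Psi\big(u_{k+1}(t)+k/d\big),\label{eq:stepup}\\
u_k'(t)&\ge(1-k/d)\,u_{k+1}(s)+\beta u_k(t)-\lambda u_k(t)^2\qquad\text{for }t\ge s.\label{eq:stepdown}
\end{align}
In the next two subsections, $\Lambda=\log(d/m)\to\infty$.

\subsection{Fast branching}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Fix an integer $j\ge0$ and $\ee>0$, and put $k=m+j$. By Proposition~\ref{prop:root}(ii), $t_{d,k}-t_{d,m}=(j+o(1))\Lambda/\beta$. So it suffices to prove that
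\begin{equation}\label{eq:fastgoal}
u_m(t_{d,k}-\ee\Lambda)\le\Psi^j(0)+o(1),\qquad u_m(t_{d,k}+\ee\Lambda)\ge\Psi^{j+1}(0)-o(1),
\end{equation}
where $u_m$ is zero at negative times.

Since $(\log M_k)'\ge\beta$, \eqref{eq:upper} gives $u_k(t_{d,k}-\ee\Lambda)\le e^{-\beta\ee\Lambda}\to0$. Applying \eqref{eq:stepup} $j$ times proves the first bound.

For the second, choose $s\le t_{d,k}$ with $M_k(s)=\min\{1,\beta\}$. Then $s=t_{d,k}-O(1)$, so $s=o(d)$ and $L_s\sim\Lambda$. Proposition~\ref{prop:lower} gives $u_k(s)\ge c\Lambda^{-5}$. By \eqref{eq:stepdown}, $u_k'\ge\beta u_k-\lambda u_k^2$. Comparison with the logistic equation yields
\[
u_k(s+\sqrt\Lambda)\ge\beta/\lambda-o(1)=\Psi(0)-o(1).
\]
For fixed $w>0$, the solution of $z'=w+\beta z-\lambda z^2$ with $z(0)=0$ tends to $\Psi(w)$, and $\Psi$ is continuous. So \eqref{eq:stepdown} and induction on $i$ give
\[
u_{k-i}\big(s+(i+1)\sqrt\Lambda\big)\ge\Psi^{i+1}(0)-o(1),\qquad0\le i\le j .
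\]
The case $i=j$ completes the proof of \eqref{eq:fastgoal}.
\end{proof}

\subsection{Critical branching}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Both terms in \eqref{eq:crit} are nondecreasing in $x$. The second is $\exp(-\Lambda g(x)/4)$, which passes from near $0$ to near $1$ within $O(1)$ of $x=\log_2\Lambda$. So it suffices to treat an arbitrary sequence $x=\log_2\Lambda+O(1)$.

Put $n=\lfloor x\rfloor+2$, $k=m+n$, $t=t_{d,m+x}$ and $R=R_t$. Since $M_{m+x}(t)=1$,
\[
\omega:=M_k(t)=R^{\,n-x}\in[R^2,R).
\]
We have $\log(d/(m+x))\sim\Lambda$. So Proposition~\ref{prop:root}(ii) and \eqref{eq:small} give
\begin{equation}\label{eq:scales}
L_t\sim\Lambda/2,\qquad R^2\asymp k\Lambda/d,\qquad tR\asymp k\Lambda .
\end{equation}
In particular, $k/d\le\omega$ for large $d$. Since $(n-x)2^{-n}=g(x)/2$ and $\Lambda g(x)$ is bounded,
\[
\omega^{2^{-n}}=e^{-L_tg(x)/2}=(m/d)^{g(x)/4}+o(1).
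\]
We must therefore show that $\log u_m(t)=2^{-n}\log\omega+o(1)$.

\textbf{Step I: upper bound.} Here $\Psi(w)=\sqrt w$. Define $y_0=\omega$ and $y_{i+1}=\sqrt{y_i+\omega}$. By \eqref{eq:upper} and \eqref{eq:stepup}, $u_{k-i}(t)\le y_i$ for $0\le i\le n$. We have
\[
\log y_{i+1}\le\frac12\log y_i+\frac{\omega}{2y_i},
\]
and $y_i\ge\sqrt\omega$ for $i\ge1$. Summing these inequalities gives
\[
\log u_m(t)\le2^{-n}\log\omega+2^{-n}+\sqrt\omega .
\]

\textbf{Step II: lower bound.} Let $s_i=t-(n-i)/R$ and $z_i=u_{k-i}(s_i)$, so that $z_n=u_m(t)$. By \eqref{eq:scales}, $n/R=o(t)$. On $[s_0,t]$ we have $(\log M_k)'\le R+Ck/t\le CR$. Hence
\[
M_k(s_0)\ge e^{-Cn}\omega\ge\Lambda^{-C}\omega .
\]
Also $s_0\le t\le t_{d,k-1}$, so $M_k(s_0)=R_{s_0}M_{k-1}(s_0)\le R_{s_0}$. Proposition~\ref{prop:lower} therefore applies and gives $z_0\ge\Lambda^{-C}\omega$.

Put $a=1-k/d$. Compare \eqref{eq:stepdown} with the solution of $z'=az_i-z^2$, $z(0)=0$, over a time interval of length $1/R$. This gives
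\[
z_{i+1}\ge\sqrt{az_i}\,\tanh\big(\sqrt{az_i}/R\big).
\]
Since $\omega\ge R^2$, the case $i=0$ yields $z_1\ge\Lambda^{-C}\sqrt\omega\ge R^{3/2}$ for large $d$. Whenever $z_i\ge R^{3/2}$, we get
\[
z_{i+1}\ge(1-\ee_d)\sqrt{z_i}\ge R^{3/2},\qquad1-\ee_d:=\sqrt a\,\tanh(\sqrt a\,R^{-1/4})\to1 .
\]
By induction,
\[
\log z_n\ge2^{-(n-1)}\log z_1+2\log(1-\ee_d)\ge2^{-n}\log\omega-O\Big(\frac{\log\Lambda}{\Lambda}\Big)-o(1).
\]
This proves \eqref{eq:crit}.

By \eqref{eq:crit}, $\tau_{d,m}$ lies between $t_{d,m^*-C}$ and $t_{d,m^*+C}$ with probability close to one when $C$ is large. Since $m^*\to\infty$, Proposition~\ref{prop:root}(ii) now gives \eqref{eq:critcor}.
\end{proof}

\section{Proof for the case \texorpdfstring{$\log\rho=o(1)$}{log rho=o(1)}}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Fix $y\in\R$ and $D>0$. Put $t=t_{d,m}+(\log\lambda+y)/\lambda$ and use the window $I=[t-D/\lambda,t]$. Constants here do not depend on $\lambda$.

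\textbf{Step I: late times.} For fixed $T$, we have $f(\alpha,T)\le\lambda T+\log A(T)<0$ for large $d$. So $t_{d,m}/d\to\infty$. The first-moment equation then gives $\lambda t_{d,m}\sim d\log b$, and in turn
\begin{equation}\label{eq:ultraroot}
\lambda t_{d,m}=d\log b+O(de^{-c/\lambda}).
\end{equation}
If $\lambda\ge d^{-2}$, then $\lambda t\sim d\log b$. If $\lambda<d^{-2}$, then $\lambda t=\log(\lambda b^d)+O(1)$. In both cases $\lambda t\to\infty$ and $t/d\ge\lambda^{-1/2}$ for large $d$. Hence $\ee:=L_{t/3}=o(\lambda^2)$.

For $r\ge t/3$ and $0\le k\le d$, we have $\gamma(k/d,r/d)=1+O(\ee)$ and $(\log M_k)'(r)=\lambda+O(\ee)$. Starting from $M_m(t_{d,m})=1$, we obtain, uniformly in $r\in[t/3,t]$ and $k$,
\begin{equation}\label{eq:ultraflux}
F_k(r)=\lambda e^y\exp\big(-\lambda(t-r)+O(\ee)(t-r+|k-m|)+o(1)\big).
\end{equation}

\textbf{Step II: short times.} We claim that
\[
\Delta:=\int_0^{t/2}e^{\lambda r}\min\{1/d,q_0(r)\}\dd r\to0 .
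\]
Choose $T_2$ with $A(T_2)\le b^{-0.9}$. For $r\le T_2d$, convexity of $\log A$ gives $q_0(r)\le e^{-cr}$. This range contributes $o(1)$ by dominated convergence. For $r\ge T_2d$ we have $q_0(r)\le b^{-0.9d}$, and we distinguish two cases.

If $\lambda\ge d^{-2}$, then $t\le Cd^3$ and $e^{\lambda t/2}\le b^{0.6d}$, which proves the claim. If $\lambda<d^{-2}$, the range $[T_2d,d^2]$ contributes $O(d^2b^{-0.9d})$. For $r\ge d^2$ we have $q_0(r)\le2b^{-d}$, so the rest contributes at most $2e^{\lambda t/2}/(\lambda b^d)=O((\lambda b^d)^{-1/2})$.

By \eqref{eq:flux} and \eqref{eq:ultraflux}, it follows that
\begin{equation}\label{eq:ultraearly}
\p(\tau_{d,m}<t-D/\lambda)\le\Delta+Ce^{-D/2},
\end{equation}
with $C$ independent of $D$. By \eqref{eq:wJ}, it also follows that $\bw\le J\le(1+\Delta)\bw$.

\textbf{Step III: the Poisson error.} For $s\le t/2$, integrating \eqref{eq:ultraflux} gives
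\begin{equation}\label{eq:ultraw}
\bw(s,z)=e^y(1-e^{-D})\exp\Big(-\lambda s+O(\ee)\big(s+\big||z|-m\big|\big)+o(1)\Big).
\end{equation}
The quantity $\big||X_s|-m\big|$ is at most the number of jumps of $X$, which is Poisson with mean $s$. Hence
\[
\Gamma(s)\le e^{\lambda s}\E_\bx\bw(s,X_s)^2\le Ce^{-\lambda s/2},\qquad s\le t/2 .
\]
For $s\ge t/2$, note that $e^{\lambda s}\E_\bx\bw(s,X_s)\le J(0,\bx)\le C$. So $\Gamma(s)\le C\sup_zJ(s,z)$. By \eqref{eq:flux} and Fubini's theorem,
\[
\lambda\int_{t/2}^t\Gamma(s)\dd s\le C\lambda|I|\Delta=CD\Delta\to0 .
\]
Thus, at time $S/\lambda$ with $S$ fixed, the right side of \eqref{eq:poisson} is at most $Ce^{-S/2}+o(1)$.

\textbf{Step IV: conclusion.} The population size at time $S/\lambda$ has the law of $Y_S$, where $Y$ is a rate-one Yule process. All these particles have made $O_\p(1/\lambda)$ jumps. By \eqref{eq:ultraw}, the sum in \eqref{eq:poisson} converges in law to $e^y(1-e^{-D})e^{-S}Y_S$. As $S\to\infty$, $e^{-S}Y_S$ converges to a standard exponential variable \cite{AN}. Therefore
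\[
1-w(0,\bx)\to\frac1{1+e^y(1-e^{-D})}.
\]
Finally, $w(0,\bx)\le\p(\tau_{d,m}\le t)\le w(0,\bx)+\p(\tau_{d,m}<t-D/\lambda)$. Using \eqref{eq:ultraearly} and letting $D\to\infty$ completes the proof.
\end{proof}

\end{document}
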